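\documentclass[twocolumn,amssymb,amsmath,aps]{revtex4}

\newcommand{\bsmm}{B_s \rightarrow \mu^+ \mu^-}

\begin{document}

\title{Analytic limits on gauge and gaugino mediated SUSY breaking \\
from $B_s \rightarrow \mu^+ \mu^-$ at the standard model rate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound $B_s \rightarrow \mu^+ \mu^-$ analytically in a family of SUSY
breaking scenarios that contains the noscale scenario and gauge mediation
with any messenger number $N$ and messenger scale. We work at leading order
for large $\tan\beta$, with $\xi_b=\tan\beta/(1+\Delta_b)\le45$, stated
ranges of the running couplings, and $M_A\ge2$ TeV. We prove that for
$N\ge1$ the gluino loop never cancels the higgsino loop in the Higgs
penguin. The branching ratio is therefore below the standard model (SM)
value for $\mu<0$. For $\mu>0$ and a low messenger scale it is also below
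the SM value, up to $\xi_b=38$ for $N=1$. In the whole family it is below
$1.47$ times the SM value, and a 10\% deviation of either sign requires
$M_A<5.6$ TeV.
\end{abstract}

\pacs{12.60.Jv, 13.20.He}

\maketitle

The predictions of the minimal supersymmetric standard model (MSSM) are
fixed only after one specifies how SUSY breaking reaches the visible
sector. Gauge mediation (GMSB), gaugino mediation and anomaly mediation
(AMSB) leave different patterns of soft terms, and rare decays can test
these patterns even when the superparticles are out of reach. Baek, Ko and
Song \cite{bks} proposed $\bsmm$ for this purpose. Their scans gave
ceilings on its branching ratio of $2\times10^{-8}$ in the noscale
scenario and in GMSB with $N=1$ messenger below $10^{10}$ GeV, and of
$2\times10^{-7}$ for $N=5$. The measured value is now
$(3.25^{+0.26+0.13}_{-0.25-0.12})\times10^{-9}$ \cite{lhcb}, and the
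standard model (SM) predicts $(3.64\pm0.12)\times10^{-9}$ \cite{sm}. A
useful criterion must therefore say on which side of unity, and how far
from it, the ratio $R=B(\bsmm)/B(\bsmm)_{\rm SM}$ can lie.

In this Letter, we obtain such a criterion from differential inequalities
for the renormalization group (RG) equations. Earlier predictions in
specific mechanisms \cite{bks,mtw}, and flavor constraints on general
gauge mediation \cite{gmr}, were computed at sampled points. The sign of
the higgsino loop is well known to follow $\mu A_t$ \cite{acsy}, but RG
running also induces a gluino loop that can cancel it when the low energy
parameters are chosen freely \cite{cmw,acsy}. The closest analytic study of
the spectrum, Ref.~\cite{krs}, uses numerical RG coefficients at
$\tan\beta=20$ and drops $y_b$ and $y_\tau$ from its analytic relations. We
keep these couplings and the induced flavor mixing, and bound the amplitude
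from both sides over a whole family of boundary conditions. To our
knowledge, these bounds are new, as is the proof that the cancellation
cannot occur for $N\ge1$. They lower the threshold for exclusion to $R=1$
for $\mu<0$, and for $\mu>0$ in much of low scale GMSB. No lower threshold
is possible, since $R\rightarrow1$ when all the new particles are heavy.

The muon anomalous magnetic moment was used in Ref.~\cite{bks} to select
$\mu>0$, because $a_\mu^{\rm SUSY}$ has the sign of $\mu$ when the
chargino-sneutrino loop dominates. With the lattice value of the hadronic
vacuum polarization, the deviation from the SM is now
$(3.8\pm6.3)\times10^{-10}$ \cite{wp25}. We therefore keep both signs of
$\mu$. We do not impose $B\rightarrow X_s\gamma$ or the light Higgs mass,
which could only shrink the allowed region.

At large $\tan\beta$, nonholomorphic loops \cite{hrs} change the heavy
Higgs couplings, in units of the SM Yukawa couplings, to
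$\xi_f=\tan\beta/(1+\Delta_f)$, which we take to be positive. They also
induce a flavor changing coupling $\epsilon_{\rm FC}\equiv\epsilon/16\pi^2$
\cite{bk}. Let $Q,U,D$ be the \emph{squared} masses of the first generation
squarks, and $Q_3,U_3,D_3$ those of the third. Let
$(m_Q^2)_{23}=-\Delta\,V_{ts}^*V_{tb}$ in the basis where the down Yukawa
matrix is diagonal. With
\begin{equation}
L(a_1,\dots,a_n)=\int_0^\infty\frac{s\,ds}{(s+a_1)\cdots(s+a_n)},
\end{equation}
the result of Ref.~\cite{acsy} reads
\begin{align}
\frac{\epsilon}{\mu}={}&y_t^2A_t\,L(Q_3,U_3,\mu^2)\nonumber\\
&+\tfrac83g_3^2M_3\Delta\,L(Q,Q_3,D_3,M_3^2)-\Delta\,W,\label{eps}\\
W={}&\tfrac32g_2^2M_2\,L(Q,Q_3,\mu^2,M_2^2)\nonumber\\
&+\tfrac16g'^2M_1\,L(Q,Q_3,\mu^2,M_1^2)\nonumber\\
&+\tfrac19g'^2M_1\,L(Q,Q_3,D_3,M_1^2).\nonumber
\end{align}
The three terms are the higgsino, gluino and electroweak gaugino loops. We
have added the bino terms, which follow from the wino and gluino terms by
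replacing the group factors with hypercharges. The stop mixing is
$m_t(A_t-\mu\cot\beta)$, and all parameters are evaluated at the squark
mass scale $M_S$.

The decay amplitude contains this Higgs penguin \cite{acsy} and the charged
Higgs loops of Ref.~\cite{ln}, in which we use the corrected couplings
$\xi_f$. Together they give
\begin{align}
R&=(1-P)^2+\eta P^2,\label{R}\\
P&=K\,\frac{\xi_b\xi_\mu}{M_A^2}
\left[\ell+\frac{\xi_b\,\epsilon}{1-\xi_b\,\epsilon/16\pi^2}\right].
\label{P}
\end{align}
Here $\eta=0.88$ accounts for the $B_s$ width difference \cite{dg}. The
constant is $K=m_{B_s}^2v^2/(8M_W^2Y)=17.6~{\rm GeV}^2$, with $v=174$ GeV
and the SM loop function $Y=0.96$. The charged Higgs term is
$\ell=y_t^2\,r\ln r/(r-1)$, with $r=M_A^2/m_t^2$. It has one power of
$\tan\beta$ less than the penguin, but it carries a large logarithm. At
$M_A=2$ TeV one has $\ell=4.4$ with $y_t$ taken at $m_t$, and $\ell=3.5$
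with $y_t$ taken at $M_A$. We always use the less favorable choice.

Everything below is derived from Eqs.~(\ref{eps})--(\ref{P}), the one-loop
RG equations \cite{mv}, and the symmetry breaking condition
$\mu^2=-m_{H_u}^2$. This is the usual leading approximation for
$\tan\beta\gtrsim10$. It omits higher loops, terms suppressed by
$v^2/M_S^2$, and $1/\tan\beta$ corrections other than $\ell$.

We consider the boundary conditions of general gauge mediation \cite{ggm}
with ordered parameters. At a scale $M$ where $g_1\le g_2\le g_3$, the
trilinear terms vanish and
\begin{align}
m_\phi^2&=\sum_aC_a(\phi)S_a, & 0&\le S_1\le S_2\le S_3,\nonumber\\
M_a&=g_a^2\Lambda_a/16\pi^2, & 0&\le\Lambda_1\le\Lambda_2\le\Lambda_3.
\label{bc}
\end{align}
The $C_a$ are the quadratic Casimirs, $g_1^2=\frac53g'^2$, $\Lambda_3>0$,
and $B_\mu$ is free. We define $N$ by $S_3=2M_3^2/N$ at $M$. In minimal
GMSB this is the number of messengers. The noscale and minimal gaugino
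mediation scenarios have $N=\infty$.

It is convenient to measure the running from $M$ down to a scale $q$ by
\begin{equation}
z=e^{-3\lambda}=g_3^2(M)/g_3^2(q).
\end{equation}
A dot denotes $d/d\lambda=-(8\pi^2/g_3^2)\,d/d\ln q$, so that
$\dot M_3=3M_3$. We set $\kappa_i=y_i^2/g_3^2$ and
$\nu=g_2^2(M)/g_3^2(M)\le1$. Our hypotheses on the dimensionless couplings
are
\begin{equation}
z\ge0.45,\ \ 0.4\le\kappa_t\le0.7,\ \ \kappa_b\le0.35,\ \
\kappa_\tau\le0.6
\label{hyp}
\end{equation}
between $M$ and $M_S$. At $M_S$ we also take $\kappa_t\ge0.6$,
$y_t^2\le0.7$, $g_3^2\le1.05$, $g_2^2\le0.41$ and $g'^2\le0.14$. These
ranges are chosen to enclose the measured couplings for $M_S\gtrsim2$ TeV
and $M$ up to the GUT scale. The ratio $\kappa_t$ is about $0.64$ at $M_S$
and runs slowly. The limits on $\kappa_b$ and $\kappa_\tau$ correspond to
$\xi_b\lesssim45$ and $\xi_\tau\lesssim50$, so $\tan\beta=50$ is included
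when $\Delta_b\gtrsim0.12$.

The first generation masses keep the form (\ref{bc}) at all scales, with
$\dot S_a=4g_a^2M_a^2/g_3^2$. The ordering of the $S_a$ is preserved, and
\begin{equation}
S_3=M_3^2\left[\tfrac23(1-z^2)+2z^2/N\right].
\label{S3}
\end{equation}
Let $H$ be the squared mass of the first generation slepton doublet. Define
$\sigma=Q+U+H$, and let $\sigma_b$ and $\sigma_\tau$ be the corresponding
sums for the down and lepton Yukawa couplings. The ordered triples
$(S_1,S_2,S_3)$ form a cone with edges $(0,0,1)$, $(0,1,1)$ and $(1,1,1)$,
on which $(Q,U,D,\sigma)$ equals
\begin{equation}
\left(\tfrac43,\tfrac43,\tfrac43,\tfrac83\right),\ \
\left(\tfrac{25}{12},\tfrac43,\tfrac43,\tfrac{25}6\right),\ \
\left(\tfrac{21}{10},\tfrac85,\tfrac75,\tfrac{23}5\right).
\label{edges}
\end{equation}
Linear relations need only be checked on the edges. In this way we find
\begin{gather}
\sigma=2D+2H,\quad Q\ge\tfrac{21}{46}\sigma,\quad D\ge\tfrac7{23}\sigma,
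\quad\sigma_\tau\le\tfrac{12}{23}\sigma,\nonumber\\
\tfrac{22}{23}\sigma\le\sigma_b\le\sigma,\quad
\tfrac43S_3\le D\le\tfrac75S_3.
\label{lin}
\end{gather}
The gluino contribution alone gives $\dot\sigma\ge\frac{32}3M_3^2$ and
$\sigma\ge\frac{16}9(1-z^2)M_3^2$.

We first bound the trilinear terms. The ratios $a_i=-A_i/M_3$ start at zero
and obey
\begin{align}
\dot a_t&=f_t-(3+6\kappa_t)a_t-\kappa_ba_b,\nonumber\\
\dot a_b&=f_b-(3+6\kappa_b)a_b-\kappa_ta_t-\kappa_\tau a_\tau,\label{aeq}\\
\dot a_\tau&=f_\tau-(3+4\kappa_\tau)a_\tau-3\kappa_ba_b.\nonumber
\end{align}
For $a=1,2$ we have $g_a^2M_a\le\nu^2z^2g_3^2M_3$. Hence the gaugino terms
$f_t-\frac{16}3$, $f_b-\frac{16}3$ and $f_\tau$ are nonnegative, and they
are at most $\nu^2z^2$ times $\frac{58}{15}$, $\frac{52}{15}$ and
$\frac{24}5$, respectively.

Consider the box $0\le a_t,a_b\le1.4$, $-0.3\le a_\tau\le0.5$. Within it,
$\dot a_t>0$ at $a_t=0$ and $\dot a_b>0$ at $a_b=0$. While the solution
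stays in the box, we may drop the Yukawa damping and integrate
Eq.~(\ref{aeq}). This gives
$-0.49(1-z)\le a_\tau\le\frac85z(1-z)$, so that
$-0.27\le a_\tau\le0.4$, and
\begin{equation}
a_t,\,a_b\le\alpha\equiv(1-z)\left(\tfrac{16}9+\tfrac{58}{45}z\right)
\le1.3.
\label{alpha}
\end{equation}
For $a_b$ we have used that the $\tau$ term adds at most
$0.06(1-z)\le\frac6{45}z(1-z)$. The solution therefore never leaves the
box. Inserting these results in the first line of Eq.~(\ref{aeq}), we get
\begin{equation*}
4.878-7.2\,a_t\le\dot a_t\le
\tfrac{16}3+\tfrac{58}{15}\nu^2z^2-5.4\,a_t .
\end{equation*}
Thus $a_-\le a_t\le a_+$, with
\begin{align}
a_-&=0.677\,(1-z^{12/5}),\nonumber\\
a_+&=\tfrac{80}{81}(1-z^{9/5})+\tfrac{58}9\nu^2(z^{9/5}-z^2).
\label{apm}
\end{align}
We will also use $\bar A=\alpha M_3$, which is convex in $\lambda$ and
vanishes at $\lambda=0$. Since $\alpha^2/(1-z)$ decreases with $z$ for
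$z\ge0.45$,
\begin{equation}
\bar A^2\le3.06\,(1-z)M_3^2\le1.2\,\sigma.
\label{Abar}
\end{equation}

Next we bound the third generation masses. They are $Q_3=Q-I_t-I_b$,
$U_3=U-2I_t$, $D_3=D-2I_b$ and $m_{H_u}^2=H-3I_t$, where $I_i(0)=0$ and
\begin{gather}
\dot I_i=\kappa_i(\Sigma_i+A_i^2),\qquad
\Sigma_t=\sigma-6I_t-I_b,\label{Ieq}\\
\Sigma_b=\sigma_b-I_t-6I_b-I_\tau,\quad
\Sigma_\tau=\sigma_\tau-3I_b-4I_\tau.\nonumber
\end{gather}
Both $\Sigma_t$ and $\Sigma_b$ are positive just below $M$. As long as they
stay positive, $I_t$ and $I_b$ increase. The combination $J=4I_\tau+3I_b$
then obeys $\dot J\ge-4\kappa_\tau J$, so $I_\tau\ge-\frac34I_b$. It
follows that $I_t$ and $I_b$ each satisfy
\begin{equation*}
\dot I\le\kappa\,(\sigma-nI+\bar A^2),\qquad\kappa\le\bar\kappa,
\end{equation*}
with $(n,\bar\kappa)=(6,0.7)$ and $(\frac{21}4,0.35)$, respectively. Let
$x$ solve $\dot x=\bar\kappa(1-nx)$ with $x(0)=0$. In the two cases,
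\begin{equation}
x_t=\tfrac16(1-z^{7/5}),\qquad x_b=\tfrac4{21}(1-z^{49/80}).
\label{x}
\end{equation}
The difference $w=x\sigma-I$ obeys
\begin{equation*}
\dot w+n\kappa w\ge
\left[\tfrac{32}3x-3.06\,\bar\kappa(1-z)\right]M_3^2 .
\end{equation*}
On $0.45\le z\le1$, concavity gives $x_t\ge0.203(1-z)$ and convexity gives
$x_b\ge0.116(1-z)$. The bracket is then nonnegative in both cases, and
\begin{equation}
0\le I_t\le x_t\sigma,\qquad0\le I_b\le x_b\sigma.
\label{Ibound}
\end{equation}
Similarly, $w=\frac3{23}\sigma-I_\tau$ obeys
$\dot w+4\kappa_\tau w\ge\frac{32}{23}M_3^2-\kappa_\tau A_\tau^2>0$, so
$I_\tau\le\frac3{23}\sigma$. With $x_t\le0.1122$ and $x_b\le0.0737$, these
bounds imply $\Sigma_t,\Sigma_b\ge\sigma/4$. Neither sum can therefore
reach zero, and Eq.~(\ref{Ibound}) holds all the way down to $M_S$.

The gluino loop also requires the flavor mixing $\Delta$. In the $(3,2)$
flavor plane of the quark doublets, write the Yukawa couplings of $t_R$ and
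$b_R$ as $y_t(1,\theta_u)$ and $y_b(1,\theta_d)$, and let
$V=\theta_u-\theta_d$. Write the corresponding trilinear couplings as
$y_t(A_t,\,A_t\theta_u-Vu)$ and $y_b(A_b,\,A_b\theta_d+Vd)$. In this basis
$(m_Q^2)_{23}=-(I_t+I_b)\theta_d-V\Delta$. To first order in the angles,
the matrix RG equations \cite{mv} give $\dot\theta_u=\kappa_bV/2$,
$\dot\theta_d=-\kappa_tV/2$ and
\begin{align}
\dot u={}&-\kappa_tu+\kappa_b(d+|A_b|),\nonumber\\
\dot d={}&-\kappa_bd+\kappa_t(u+|A_t|),\nonumber\\
\dot\Delta={}&\dot I_t+\kappa_t(I_t+I_b)-(\kappa_t+\kappa_b)\Delta
\nonumber\\
&+\kappa_t|A_t|u-\kappa_b|A_b|d,
\label{Deq}
\end{align}
with $u=d=\Delta=0$ at $M$. The first two equations keep $u$ and $d$
nonnegative, and their sum gives $\dot u+\dot d\le1.05\bar A$. By convexity
$\int_0^\lambda\bar A\,d\lambda'\le\lambda\bar A/2$. Since
$\lambda\le0.2662$, we obtain first $d\le0.14\bar A$ and then
$u\le0.2\lambda\bar A$. The third equation now gives
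\begin{equation*}
\dot\Delta+(\kappa_t+\kappa_b)\Delta\ge
0.4(1-5x_t)\sigma-0.049\bar A^2\ge0,
\end{equation*}
so $\Delta\ge0$. It also shows that $\delta=\Delta-I_t$ obeys
$\dot\delta+\kappa_t\delta\le\kappa_t(I_b+|A_t|u)$. For
$\lambda'\le\lambda$ we have $I_b(\lambda')\le0.35\lambda'\sigma(\lambda)$
and $\bar A(\lambda')\le\bar A(\lambda)\lambda'/\lambda$. Hence
\begin{equation*}
\delta\le0.7\lambda^2(0.175\,\sigma+0.05\bar A^2)\le\lambda^2\sigma/6 .
\end{equation*}
Together with Eqs.~(\ref{lin}) and (\ref{Ibound}), this yields
\begin{equation}
0\le\frac{\Delta}{\sqrt{QQ_3}}\le\omega\equiv
\frac{x_t+\lambda^2/6}
{\sqrt{\frac{21}{46}\left(\frac{21}{46}-x_t-x_b\right)}}.
\label{omega}
\end{equation}

Electroweak symmetry breaking fixes $\mu^2=3I_t-H$. Using $\sigma=2D+2H$,
we find
\begin{equation}
Q_3+U_3+\mu^2=2D-I_b,\qquad\mu^2\le6x_tD.
\label{sum}
\end{equation}
The first relation is a sum rule of Ref.~\cite{krs} with the $y_b$ term
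restored. We also have $I_b/D\le y\equiv\frac{23}7x_b$. The loop functions
are controlled by the fact that $\prod_i(s+a_i)$ lies between $(s+G)^n$ and
$(s+\bar a)^n$, where $G$ and $\bar a$ are the geometric and arithmetic
means of the $a_i$. In particular,
\begin{align}
L(a_1,a_2,a_3)&\ge\frac{3}{2(a_1+a_2+a_3)},\nonumber\\
L(a_1,a_2,a_3,a_4)&\le\frac1{6\sqrt{a_1a_2a_3a_4}}.
\label{Lineq}
\end{align}

We can now compare the terms of Eq.~(\ref{eps}). The higgsino term is
negative, and by Eqs.~(\ref{sum}) and (\ref{Lineq}) its magnitude is at
least $3y_t^2a_-M_3/(4D-2I_b)$. The electroweak term has the same sign. The
gluino term is positive and at most $\frac49g_3^2\omega/\sqrt{D-2I_b}$. The
ratio of the gluino bound to the higgsino bound increases with $I_b$, so
\begin{equation}
\left|\frac{\rm gluino}{\rm higgsino}\right|\le c\,\frac{\sqrt D}{M_3},
\qquad c=\frac{40}{81}\,\frac{\omega}{a_-}\,\frac{2-y}{\sqrt{1-2y}},
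\label{c}
\end{equation}
where we have used $\kappa_t(M_S)\ge0.6$. Whenever $M_3>c\sqrt D$, it
follows that
\begin{equation}
-\frac{\epsilon}{\mu}\ge
\frac{3y_t^2a_-}{4D}\left(M_3-c\sqrt D\right)>0 .
\label{floor}
\end{equation}

This condition holds for every $N\ge1$. The quantities $x_t/a_-$,
$\lambda^2/a_-$, $x_t$ and $x_b$ all increase with $\lambda$, so $c$ does
too. Its values at three points are given in Table~\ref{tab}. For $N\ge1$,
Eqs.~(\ref{S3}) and (\ref{lin}) give $D/M_3^2\le\frac{14}{15}(1+2z^2)$. On
the intervals $z\in[0.45,0.6]$, $[0.6,0.8]$ and $[0.8,1]$, the ratio
(\ref{c}) is thus at most
\begin{equation*}
0.74\times1.27,\qquad0.55\times1.46,\qquad0.40\times1.68,
\end{equation*}
respectively. All three are below $0.94$. Therefore, for $N\ge1$ and any
messenger scale, $\epsilon$ is nonzero and opposite in sign to $\mu$.

The same estimates bound the size of $\epsilon$. Let $p^2$ be the smallest
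value of
\begin{equation*}
[Q-(x_t+x_b)\sigma]\,[U-2x_t\sigma]/D^2
\end{equation*}
on the three edges (\ref{edges}). The geometric mean of two positive linear
functions is concave, so $\sqrt{Q_3U_3}\ge pD$ on the whole cone. Hence
\begin{equation*}
|\mu|\,L(Q_3,U_3,\mu^2)\le|\mu|\,L(pD,pD,\mu^2)
=\frac{F(\mu^2/pD)}{\sqrt{pD}},
\end{equation*}
where $F(X)=\sqrt X\,(1-X+X\ln X)/(1-X)^2$. This function increases for
$X\le2$, and here $X\le6x_t/p<1.25$. In the electroweak term we use
Eq.~(\ref{Lineq}) and $\mu^2/D_3\le6x_t/(1-2y)<1.31$, which give
\begin{equation*}
|\mu|\Delta\,W\le\omega\left(\frac{g_2^2}4+\frac{g'^2}{36}
+\frac{g'^2|\mu|}{54\sqrt{D_3}}\right)\le0.11\,\omega .
\end{equation*}
With $D\ge\frac43S_3$, we arrive at
\begin{gather}
-E\le{\rm sign}(\mu)\,\epsilon\le E_g,\label{ceil}\\
E=\frac{0.7\,a_+\,F(6x_t/p)}
{\sqrt{p\left[\frac89(1-z^2)+\frac{8}{3N}z^2\right]}}+0.11\,\omega,
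\nonumber\\
E_g=\frac49\,g_3^2\,\omega\sqrt{\frac{6x_t}{1-2y}}.\nonumber
\end{gather}
These limits do not depend on the overall scale of the soft terms. Both
increase as $z$ decreases from $1$ to $0.45$, because $x_t$, $y$, $\omega$,
$1/p$ and the elementary function $a_+/\sqrt{1-z^2}$ do. In addition, $E$
increases with $N$ and $\nu$. Each value of $E$ in Table~\ref{tab}
therefore bounds $|\epsilon|$ for all larger $z$ and all smaller $N$ and
$\nu$, since $E_g$ is smaller still.

\begin{table}[t]
\caption{Values of the closed expressions in the text. The first row gives
the messenger scale up to which each column applies when $M_S$ is between 2
and 20 TeV. The entries for $c$, $E_g$, $E$ and $R_{\max}$ are rounded up.
The last three rows assume $\xi_b\le45$, $\xi_\mu\le50$ and $M_A\ge2$ TeV.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$M$ (GeV) & $10^6$ & $10^{10}$ & GUT scale\\
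$(z,\ \nu^2)$ & $(0.8,\ 0.3)$ & $(0.6,\ 0.5)$ & $(0.45,\ 1)$\\
\hline
$x_t$ & 0.0447 & 0.0851 & 0.1122\\
$x_b$ & 0.0243 & 0.0512 & 0.0737\\
$\omega$ & 0.1085 & 0.2353 & 0.3527\\
$a_-$ & 0.281 & 0.478 & 0.577\\
$a_+$ & 0.383 & 0.719 & 0.979\\
$p$ & 0.841 & 0.693 & 0.542\\
$c$ & 0.40 & 0.55 & 0.74\\
\hline
$E_g$ & 0.029 & 0.097 & 0.19\\
$E$ ($N=1$) & 0.092 & 0.258 & 0.470\\
$E$ ($N=5$) & 0.151 & 0.354 & 0.572\\
$E$ ($N=\infty$) & 0.212 & 0.405 & 0.611\\
\hline
$R_{\max}$ ($N\le1$) & 1.011 & 1.16 & 1.35\\
$R_{\max}$ ($N\le5$) & 1.07 & 1.24 & 1.44\\
$R_{\max}$ (any $N$) & 1.12 & 1.29 & 1.47\\
\end{tabular}
\end{ruledtabular}
\end{table}

Inserting $|\epsilon|\le E$ in Eq.~(\ref{P}) gives
\begin{equation}
P_-\le P\le P_+,\quad
P_\pm=K\frac{\xi_b\xi_\mu}{M_A^2}
\left[\ell\pm\frac{\xi_bE}{1\mp\xi_bE/16\pi^2}\right].
\label{window}
\end{equation}
Searches for $H,A\rightarrow\tau^+\tau^-$ already exclude $\tan\beta>19$ at
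$M_A=1.5$ TeV in the $M_h^{125}$ benchmark \cite{atlas}. For numerical
statements we take $M_A\ge2$ TeV, $\xi_b\le45$ and $\xi_\mu\le50$. Then
$P_+<0.38$, so by Eq.~(\ref{R}) the rate decreases with $P$ throughout the
window. In particular, $R<1$ exactly when $P>0$, and the ceilings
$R_{\max}$ in Table~\ref{tab} follow from $P_-$.

In the noscale scenario, Eqs.~(\ref{S3}) and (\ref{lin}) give
$\sqrt D\le0.863M_3$. The gluino loop then removes at most 64\% of the
higgsino loop. For $\mu<0$, both terms in Eq.~(\ref{P}) are positive and
the rate is below the SM value. For $\mu>0$ we have $R<1.47$, or
$B(\bsmm)<5.4\times10^{-9}$. Neither statement needs unified gaugino masses
or a vanishing $B_\mu$.

In GMSB with $\mu<0$, Eq.~(\ref{floor}) again gives $R<1$, for every
$N\ge1$ and every messenger scale. For $\mu>0$, the penguin must overcome
the charged Higgs term before the rate can rise. Equation~(\ref{window})
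shows that
\begin{equation}
R<1\quad\mbox{for either sign of }\mu\quad\mbox{if}\quad
\xi_b\le\ell/E .
\label{crit}
\end{equation}
For $M\lesssim10^6$ GeV and $\ell=3.5$, this covers $\xi_b\le38$ for $N=1$,
$\xi_b\le23$ for $N\le5$, and $\xi_b\le16$ for any $N$. For $N=1$ it covers
the whole range $\xi_b\le45$ once $\ell>4.04$. That holds for
$M_A\gtrsim4$ TeV with either choice of scale in $y_t$, and for lighter
$M_A$ the excess is at most 1.1\%. Thus low scale GMSB with one messenger
can suppress the decay, but it can hardly enhance it.

For $N=1$, the ceilings are $3.7\times10^{-9}$ at $M=10^6$ GeV and
$4.3\times10^{-9}$ at $10^{10}$ GeV, where Ref.~\cite{bks} had about
$10^{-8}$ and $2\times10^{-8}$. For $N=5$ the ceiling is $5.3\times10^{-9}$
instead of $2\times10^{-7}$. These reductions rely on the heavy $M_A$, and
a spectrum calculation gives a sharper number for any single model. The
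advantage of Eqs.~(\ref{floor}) and (\ref{ceil}) is that they hold at every
point of the family, whatever the value of $M_A$. They also bound $M_A$
from above if a deviation is found, as was first done by a scan in
Ref.~\cite{dh}. For $M_A\ge5.6$ TeV, Eq.~(\ref{window}) with $E=0.611$
gives $-0.03<P<0.05$, and hence $0.9<R<1.1$.

The AMSB scenario is outside the family (\ref{bc}). Its ceiling in
Ref.~\cite{bks}, $4\times10^{-9}$ for $\mu>0$, was already at the SM level,
and we do not improve it. Our bounds also do not cover minimal supergravity
with nonzero scalar masses, Higgs-messenger couplings, or the tachyonic
boundary masses studied in Ref.~\cite{krs}.

In conclusion, we have bounded the sign and the size of the Higgs penguin
in gauge and gaugino mediation without a parameter scan. Within the stated
approximation and ranges of couplings, any established excess of $\bsmm$
over the SM rate would exclude all these models with $N\ge1$ and $\mu<0$.
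It would also exclude low scale GMSB with $\mu>0$ in the range
(\ref{crit}), and an excess above 47\% would exclude the entire family. If
instead the present central value $R\simeq0.89$ is confirmed, these
mechanisms can account for it only with heavy Higgs bosons below 5.6 TeV.

\end{document}
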